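\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\xp}[2]{X_+^{#1}(#2)}

\begin{document}

\title{A short proof of the bound on the upper mass function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of dimension $n\geq 3$ with Yamabe invariant $\sigma(M)>0$. Hermann and Humbert proved that its upper mass function satisfies $\xp{M}{0}=+\infty$ and $\xp{M}{a}\leq d_n(\sigma(S^n)-a)^{1/n}/a$ for $a>0$. We deduce both statements from one test function whose energy can be computed exactly. The argument also improves the exponent $1/n$ to $2/n$.
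\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a closed Riemannian manifold $(M,g)$ of dimension $n\geq 3$ whose conformal Laplacian
\begin{equation*}
  L_g:=\Delta_g+\frac{n-2}{4(n-1)}s_g
\end{equation*}
is a positive operator. Here $\Delta_g=-\operatorname{div}_g\nabla$ and $s_g$ is the scalar curvature. If $g$ is flat near a point $p$, the Green function of $L_g$ with pole $p$ has the form
\begin{equation*}
  G_g=\frac{r^{2-n}}{(n-2)\omega_{n-1}}+m(g,p)+o(1)
  \qquad\text{as } r:=\operatorname{dist}_g(p,\cdot)\to 0,
\end{equation*}
with $\omega_{n-1}:=\operatorname{vol}(S^{n-1})$. The constant $m(g,p)$ is the mass. Schoen \cite{schoen} showed that a positive mass forces the Yamabe constant $Y(g)$ to lie strictly below that of the round sphere.

Hermann and Humbert \cite{hh18} made this quantitative. Their upper mass function $\xp{M}{a}$ measures how large the mass can be when $g$ is Euclidean on the unit ball around $p$ and $Y(g)$ is at least about $a$ (see Definition~\ref{def:X}). Their main result \cite[Theorem~6.1]{hh18} says that $\xp{M}{0}=+\infty$, and it bounds $\xp{M}{a}$ by a quantity which tends to $0$ as $a\to\sigma(S^n)$. They prove the bound with Schoen's test function, in which the regular part of $G_g$ is cut off. The resulting errors are controlled uniformly in $g$ through a variational characterization of the mass \cite{hh16} and a careful choice of several small parameters.

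In this article we give a shorter proof of that theorem, with a better exponent (see Theorem~\ref{thm:main}). We do not cut off the regular part of $G_g$. We only replace the singular part, on the whole unit ball, by a standard bubble minus a constant. The mean value property then gives the energy exactly, and one choice of the scale of the bubble cancels the term containing the mass. The outcome is an explicit inequality between $Y(g)$ and $m(g,p)$ (see Proposition~\ref{prop:cap}), which is sharp for $\mR P^n$. The surgery results of \cite{hh18} are a separate matter and are not discussed here.

Gluing a bubble to the Green function is Schoen's idea. Wang \cite{wang} reproved the strict Yamabe inequality by testing with the solution of an auxiliary equation, and Han and Zhu \cite{hanzhu} treated the locally conformally flat Yamabe problem through the integral operator defined by the Green function. Our test function solves a linear equation, so it is close in spirit to these works and to the projected bubbles of Bahri and Coron \cite{bahricoron}. For $\xp{M}{0}=+\infty$ we follow the strategy of \cite{hh18} and let the Yamabe constant tend to zero along a path of metrics. The divergence of the mass along such a path is due to Beig and \'O~Murchadha \cite{beig}, see also \cite{hh16}. Here it follows from the same energy identity. No result of \cite{beig,hh16,hh18} is used in the proofs.

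\section{Notation}

Throughout, $M$ is closed, $n=\dim M\geq 3$ and $N:=\frac{2n}{n-2}$. We put
\begin{equation*}
  E_g(u):=\int_M\Big(|du|^2+\frac{n-2}{4(n-1)}s_gu^2\Big)dv^g,
  \qquad
  Y(g):=\inf_{u\in H^1(M)\setminus\{0\}}\frac{E_g(u)}{\|u\|_{L^N}^2},
\end{equation*}
and $\sigma(M):=\sup_g Y(g)$. The following three conditions are equivalent: $Y(g)>0$; the lowest eigenvalue of $L_g$ is positive; $E_g\geq c\|\cdot\|_{H^1}^2$ for some $c>0$. For $t\in(0,\infty]$ let
\begin{equation*}
  V(t):=\int_{\{x\in\mR^n\,:\,|x|<t\}}\frac{dx}{(1+|x|^2)^{n}}.
\end{equation*}
It is classical (see \cite[Section~3]{leeparker}) that every metric $g$ on $M$ satisfies
\begin{equation}\label{eq:aubin}
  Y(g)\leq\sigma(S^n)=n(n-2)V(\infty)^{2/n}.
\end{equation}

For $a\geq0$, let $\Omega^a_M$ be the set of pairs $(g,p)$ such that $Y(g)>a$ and the $g$-ball of radius $1$ around $p$ is isometric to the Euclidean unit ball $\mB$. We identify these two balls, $p$ being the origin. For such a pair we normalize
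\begin{equation*}
  G:=(n-2)\omega_{n-1}G_g,\qquad A:=(n-2)\omega_{n-1}\,m(g,p).
\end{equation*}
Since $L_gG_g=\delta_p$ and $L_g$ is the Euclidean Laplacian on $\mB$, we have
\begin{equation}\label{eq:G}
  G=r^{2-n}+A+\alpha\quad\text{on }\mB,
\end{equation}
where $\alpha$ is a bounded harmonic function with $\alpha(0)=0$.

\begin{definition}[\cite{hh18}]\label{def:X}
If $\sigma(M)>0$, the \emph{upper mass function} of $M$ is
\begin{equation*}
  \xp{M}{a}:=\lim_{\ep\searrow0}\ \sup\big\{m(g,p)\mid (g,p)\in\Omega_M^{\max(a-\ep,0)}\big\},
  \qquad a\in[0,\sigma(M)].
\end{equation*}
\end{definition}

\noindent The limit exists by monotonicity, and $X^M_+$ is non-increasing.

\section{The mass and the Yamabe constant}

For $\la>0$ we set
\begin{equation*}
  u_\la(r):=\Big(\frac{\la}{\la^2+r^2}\Big)^{\frac{n-2}{2}},
  \qquad
  \ell_\la:=\frac{u_\la(1)}{1+\la^2}.
\end{equation*}
On $\mR^n$ one has $\Delta u_\la=n(n-2)u_\la^{N-1}$. Let $f_\la$ be equal to $n(n-2)u_\la^{N-1}$ on $\mB$ and to $0$ on $M\setminus\mB$.

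\begin{lemma}\label{lem:energy}
Let $(g,p)\in\Omega^0_M$ and $\la>0$. The equation $L_g\psi=f_\la$ has a weak solution $\psi\in C^1(M)$, and
\begin{equation}\label{eq:energy}
  E_g(\psi)=\int_{\mB}f_\la\psi\,dx
  =\int_{\mB}f_\la u_\la\,dx+\ell_\la\,(A-\la^2)\int_{\mB}f_\la\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{equation*}
  \psi:=\ell_\la G+w,\qquad
  w:=\begin{cases}
    u_\la-\ell_\la(r^{2-n}+\la^2)&\text{on }\mB,\\
    0&\text{on }M\setminus\mB.
  \end{cases}
\end{equation*}
We have $u_\la(1)=\ell_\la(1+\la^2)$ and $u_\la'(1)=-(n-2)\ell_\la$, so both $w$ and $\partial_rw$ vanish at $r=1$. Hence $w$ is $C^1$ on $M\setminus\{p\}$, and Green's formula produces no boundary term at $r=1$. Thus $L_gw=f_\la-(n-2)\omega_{n-1}\ell_\la\delta_p$ as distributions, which means that $L_g\psi=f_\la$. By \eqref{eq:G},
\begin{equation*}
  \psi=u_\la+\ell_\la(A-\la^2)+\ell_\la\alpha\quad\text{on }\mB.
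\end{equation*}
In particular $\psi$ is smooth at $p$. Testing the equation with $\psi$ gives the first equality in \eqref{eq:energy}. The second holds because $f_\la$ is radial and $\alpha$ has mean value $\alpha(0)=0$ on every sphere centered at the origin.
\end{proof}

\begin{proposition}\label{prop:cap}
Let $(g,p)\in\Omega^0_M$ have positive mass, and let $\la:=\sqrt A$. Then
\begin{equation*}
  Y(g)\leq n(n-2)\,V(1/\la)^{2/n}.
\end{equation*}
\end{proposition}

\begin{proof}
Write $I:=\int_{\mB}u_\la^N\,dx$. By scaling, $I=V(1/\la)$. Since $\la^2=A$, the identity \eqref{eq:energy} becomes
\begin{equation*}
  E_g(\psi)=n(n-2)I,\qquad \int_{\mB}u_\la^{N-1}\psi\,dx=I.
\end{equation*}
By H\"older's inequality, the second equation gives $\|\psi\|_{L^N}\geq I^{1/N}$. Therefore $Y(g)\leq n(n-2)I^{1-2/N}=n(n-2)I^{2/n}$.
\end{proof}

\section{Application to $X_+^M$ and the Yamabe invariant}

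\begin{theorem}\label{thm:main}
Let $M$ be a closed manifold of dimension $n\geq3$ with $\sigma(M)>0$.
\begin{enumerate}
\item We have $\xp{M}{0}=+\infty$.
\item With a constant $d_n>0$ depending only on $n$, we have
\begin{equation*}
  \xp{M}{a}\leq d_n\,\frac{(\sigma(S^n)-a)^{2/n}}{a}
  \qquad\text{for all } a\in(0,\sigma(M)].
\end{equation*}
\end{enumerate}
\end{theorem}

\noindent As $(\sigma(S^n)-a)^{2/n}\leq\sigma(S^n)^{1/n}(\sigma(S^n)-a)^{1/n}$, this contains \cite[Theorem~6.1]{hh18}. The criterion of \cite[Corollary~6.2]{hh18} improves accordingly.

\begin{corollary}\label{cor:sigma}
Let $\sigma(M)>0$. Then $\sigma(M)<\sigma(S^n)$ whenever
\begin{equation*}
  \limsup_{\ep\searrow0}\ \ep^{-2/n}\,\xp{M}{\sigma(M)-\ep}>\frac{d_n}{\sigma(S^n)},
\end{equation*}
and in particular whenever $\xp{M}{\sigma(M)}>0$.
\end{corollary}

The next example shows that Proposition~\ref{prop:cap} is sharp at $\la=1$. It is not needed for the theorem.

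\begin{proposition}\label{prop:rp}
For $a_n:=2^{-2/n}\sigma(S^n)$ we have $\xp{\mR P^n}{a_n}=\frac{1}{(n-2)\omega_{n-1}}$.
\end{proposition}

\noindent Bray and Neves \cite{brayneves} proved that $\sigma(\mR P^3)=a_3$. So the number $\xp{\mR P^3}{\sigma(\mR P^3)}$, shown to be positive in \cite[Proposition~6.3]{hh18}, equals $\frac1{4\pi}$.

\begin{proof}[Proof of Proposition \ref{prop:rp}]
Since $V(\infty)=2V(1)$, we have $a_n=n(n-2)V(1)^{2/n}$. As $V$ is strictly increasing, Proposition~\ref{prop:cap} gives the upper bound.

Conversely, lifting test functions to $S^n$ shows that the round conformal class of $\mR P^n$ has $Y\geq a_n$. Identify the open hemisphere centered at $p$ with $\{r<1\}\subset\mR^n$ by stereographic projection. For $\rho<1$, choose $g$ in the round class which is Euclidean on $\{r<\rho\}$. Its Green function lifts to the sum of the Green functions of the sphere with poles $p$ and $-p$, and conformal covariance gives $G=r^{2-n}+1$ on $\{r<\rho\}$. So $\rho^{-2}g$ has a Euclidean unit ball around $p$, and $A=\rho^{n-2}$ for this metric. Now let $\rho\to1$.
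\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sigma}]
If $\sigma(M)=\sigma(S^n)$, Theorem~\ref{thm:main} bounds the upper limit by $d_n/\sigma(S^n)$. If $\xp{M}{\sigma(M)}>0$, the upper limit is infinite because $X_+^M$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Take $p$, $(g_t)_{t\in[0,T]}$ and $v$ from Lemma~\ref{lem:path} in the appendix. For $t<T$, let $\psi_t$ be the function given by Lemma~\ref{lem:energy} for $(g_t,p)$ and $\la=1$. Since $L_{g_t}\psi_t=f_1$, the Cauchy--Schwarz inequality for the positive quadratic form $E_{g_t}$ reads
\begin{equation*}
  \Big(\int_{\mB}f_1v\,dx\Big)^2\leq E_{g_t}(\psi_t)\,E_{g_t}(v).
\end{equation*}
The left side is positive and independent of $t$, while $E_{g_t}(v)\to E_{g_T}(v)=0$ as $t\to T$. Hence $E_{g_t}(\psi_t)\to+\infty$. On the right side of \eqref{eq:energy} only $A$ depends on $t$, so $m(g_t,p)\to+\infty$.

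\medskip

\noindent (2) Write $S:=\sigma(S^n)$. We claim that every $(g,p)\in\Omega^0_M$ satisfies
\begin{equation}\label{eq:bound}
  m(g,p)\leq d_n\,\frac{(S-Y(g))^{2/n}}{Y(g)}.
\end{equation}
The right side is a continuous decreasing function of $Y(g)\in(0,S]$, so the assertion follows from \eqref{eq:bound} and Definition~\ref{def:X}.

To prove \eqref{eq:bound} we may assume that $m(g,p)>0$. Let $\la:=\sqrt A$. The quotient $V(t)/\min(t,1)^n$ lies between two positive constants depending only on $n$, and $\min(\la,1)/\min(1/\la,1)=\la$. Hence $V(\la)/V(1/\la)\geq c_n\la^n$ for some $c_n>0$. Moreover, the inversion $x\mapsto x/|x|^2$ shows that $V(\la)+V(1/\la)=V(\infty)$. Proposition~\ref{prop:cap}, \eqref{eq:aubin} and the mean value theorem now give
\begin{equation*}
  c_n\la^n\leq\frac{V(\infty)}{V(1/\la)}-1
  \leq\frac{S^{n/2}-Y(g)^{n/2}}{Y(g)^{n/2}}
  \leq\frac n2\,S^{\frac n2-1}\,\frac{S-Y(g)}{Y(g)^{n/2}}.
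\end{equation*}
Raising this to the power $2/n$ yields \eqref{eq:bound}, since $\la^2=(n-2)\omega_{n-1}m(g,p)$.
\end{proof}

\appendix

\section{A lemma on paths of metrics}

The following fact is standard, and we prove it only to keep the article self-contained. The flattening in Step~\ref{step:flat} is the construction also used in \cite{hh18}. Lowering the total scalar curvature by a deformation, as in Step~\ref{step:lower}, goes back to Aubin \cite{aubin} and El\'{\i}asson \cite{eliasson}.

\begin{lemma}\label{lem:path}
Let $\sigma(M)>0$ and $p\in M$. There is a smooth family of metrics $(g_t)_{t\in[0,T]}$, $T>0$, which share the same Euclidean unit ball $\mB$ around $p$, such that $Y(g_t)>0$ for $t<T$ and $L_{g_T}v=0$ for some $v\in C^\infty(M)$ which is positive on $\mB$.
\end{lemma}

\begin{proof}
Fix a metric $h$ with $Y(h)>0$. We may assume that $M$ is connected, since on the components not containing $p$ we can take $g_t=h$ and $v=0$.

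\begin{step}\label{step:flat}
There is a metric $g_0$ with $Y(g_0)>0$ whose ball of radius $2$ around $p$ is Euclidean.
\end{step}

Let $\xi$ be the Euclidean metric in $h$-normal coordinates $x$ at $p$. Choose a smooth function $\chi:\mR^n\to[0,1]$ with $\chi=1$ for $|x|\leq2$ and $\chi=0$ for $|x|\geq3$. For small $\ep>0$ put $h_\ep:=h+\chi(x/\ep)(\xi-h)$. The tensor $\xi-h$ and its first derivatives vanish at $p$. So $h_\ep-h=O(\ep^2)$ and $h_\ep$ is bounded in $C^2$, and therefore $s_{h_\ep}$ is bounded uniformly in $\ep$. By the H\"older and Sobolev inequalities,
\begin{equation*}
  |E_{h_\ep}(u)-E_h(u)|
  \leq C\ep^2\int_M|du|^2\,dv^h+C\int_{\{|x|<3\ep\}}u^2\,dv^h
  \leq C'\ep^2\|u\|_{H^1}^2.
\end{equation*}
Since $E_h\geq c\|\cdot\|^2_{H^1}$, we get $Y(h_\ep)>0$ for small $\ep$. Take $g_0:=\ep^{-2}h_\ep$.

\begin{step}\label{step:lower}
Construction of the path.
\end{step}

Now let $x$ denote Euclidean coordinates for $g_0$ on the ball of radius $2$. Choose a smooth function $\varphi\not\equiv0$ with compact support in the annulus $\{1<|x|<2\}$. For $t\geq0$, let $g_t:=g_0$ outside the annulus and
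\begin{equation*}
  g_t:=e^{2t\varphi}dx_1^2+e^{-2t\varphi}dx_2^2+dx_3^2+\dots+dx_n^2
\end{equation*}
inside it. Then $dv^{g_t}=dv^{g_0}$. In the annulus, the sectional curvatures of the coordinate planes are
\begin{gather*}
  K_{12}=-\tfrac12\partial_1^2e^{-2t\varphi}-\tfrac12\partial_2^2e^{2t\varphi}+t^2\sum_{k\geq3}(\partial_k\varphi)^2,\\
  K_{1k}=-t\partial_k^2\varphi-t^2(\partial_k\varphi)^2,\qquad
  K_{2k}=t\partial_k^2\varphi-t^2(\partial_k\varphi)^2\qquad(k\geq3),
\end{gather*}
and the remaining ones vanish. Hence
\begin{equation*}
  s_{g_t}=-\partial_1^2e^{-2t\varphi}-\partial_2^2e^{2t\varphi}-2t^2\sum_{k\geq3}(\partial_k\varphi)^2.
\end{equation*}
The first two terms have integral zero and $\partial_3\varphi\not\equiv0$, so $E_{g_t}(1)\to-\infty$ as $t\to\infty$. The lowest eigenvalue of $L_{g_t}$ is thus positive for $t=0$ and negative for large $t$, and it depends continuously on $t$. Let $T$ be its first zero, and let $v$ be a positive first eigenfunction of $L_{g_T}$.
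\end{proof}

\end{document}
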